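\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
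\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\FJ}{FJ}
\DeclareMathOperator{\End}{End}

\title[Cycles on families over Picard modular surfaces]{Algebraic cycles and Chow--K\"unneth decompositions for families over Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Picard modular surface for $\Q(\sqrt{-3})$ of arbitrary neat congruence level, and let $A\to X$ be the universal abelian threefold. We prove that the smooth projective toroidal compactifications of all fibre powers $A^m$ have Chow--K\"unneth decompositions and satisfy Grothendieck's standard conjectures. The known obstacle is the non--vanishing of the groups $H^1(X,S^k\V_1)$ for the uniformizing local system $\V_1$. We show that all these groups are induced by algebraic correspondences from powers of an elliptic curve, as the Hodge conjecture predicts. The cycles are obtained from continued fractions and from a five--dimensional Deligne--Mostow ball quotient.
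\end{abstract}

\maketitle

\section*{Introduction}

Gordon, Hanamura and Murre \cite{ghm} proved that the compactified universal families $Y$ over Hilbert modular varieties have a \emph{Chow--K\"unneth decomposition}. This means that the diagonal in $CH^{\dim Y}(Y\times Y)_\Q$ is a sum of orthogonal idempotents which lift the K\"unneth projectors. Murre conjectured this for every smooth projective variety and proved it for surfaces \cite{mu}.

The argument of \cite{ghm} needs the cohomology of the non--constant local systems on the base to vanish outside the middle degree. On ball quotients it does not. In this paper we account for the non--vanishing groups by algebraic cycles, in the classical case of the Eisenstein numbers.

Put $K=\Q(\sqrt{-3})\subset\C$ and $E=\C/\sO_K$. Let $V$ be a hermitian space over $K$ of signature $(n,1)$ with $n\ge2$, and let $\B_n$ be the ball of negative lines in $V_\R=V\otimes_\Q\R$. Throughout, $\Gamma\subset U(V)$ is a neat congruence subgroup and $X=\Gamma\backslash\B_n$. A $\Gamma$--stable $\sO_K$--lattice $\Lambda\subset V$ defines an abelian scheme $p:A\to X$. Its fibre at the line $\ell$ is $V_\R/\Lambda$, with complex structure $-i$ on $\ell$ and $i$ on $\ell^\perp$. We have
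$$
R^1p_*\C=\V_1\oplus\V_2,
$$
where the \emph{uniformizing} local system $\V_1$ consists of the $\C$--linear forms on $V_\R$, and $\V_2$ is its conjugate. For $n=2$, $X$ is a \emph{Picard modular surface}, and the general fibre of $A$ is isogenous to the Jacobian of a Picard curve $y^3=P(x)$, $\deg P=4$.

Let $A^m$ be the $m$--th fibre power of $A$, and let $\HH^i$ be the local system of the $i$--th cohomology groups of its fibres. The eigenspaces of multiplication by an integer give a multiplicative decomposition
\begin{equation}\label{leray}
H^t(A^m)=\bigoplus_{i+j=t}H^j(X,\HH^i).
\end{equation}
In particular $H^1(X,S^k\V_1)$ is a summand of $H^{k+1}(A^k)$.

Assume $n=2$. Miller, M\"uller-Stach, Wortmann, Yang and Zuo \cite{mmwyz} studied the fivefold $A$ over one such surface. Assuming a motivic decomposition conjecture, they constructed its Chow--K\"unneth projectors in the degrees other than $4,5,6$. The group $H^1(X,S^2\V_1)$ stood in the way of the remaining three. M\"uller-Stach, Ye and Zuo \cite{myz} then computed $H^1(X,S^k\V_1)$ by Higgs cohomology. For $k\ge1$ it is a space of twisted symmetric differentials, of Hodge type $(k+1,0)$. By Kazhdan's theorem \cite{ka,bw} it is non--zero for small $\Gamma$. Wildeshaus \cite{wi} constructed Chow motives for the local systems of regular highest weight, which are exactly those other than the $S^k\V_1$ and $S^k\V_2$.

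\medskip
We now state our results. The first one treats all levels and all fibre powers.

\begin{theorem}\label{A}
Let $X$ be a Picard modular surface for $\Q(\sqrt{-3})$ of neat congruence level, let $m\ge0$, and let $Y$ be a smooth projective toroidal compactification of $A^m$. Then:
\begin{itemize}
\item $Y$ has a Chow--K\"unneth decomposition.
\item $Y$ satisfies the standard conjecture of Lefschetz type, and hence all of Grothendieck's standard conjectures. In particular homological and numerical equivalence agree on $Y$.
\end{itemize}
\end{theorem}

It is a consequence of the following existence theorem for cycles. Let $\operatorname{vol}_a$ be a holomorphic volume form on $E^a$.

\begin{theorem}\label{B}
Let $X$ be as in Theorem~\ref{A} and $k\ge1$. For every $\alpha\in H^1(X,S^k\V_1)$ there is a cycle $z\in CH^{k+1}(E^{k+1}\times A^k)\otimes\C$ with
$$
\alpha=z_*(\operatorname{vol}_{k+1}).
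$$
\end{theorem}

These cycles are homologically trivial on the fibres over $X$ and are not supported over curves in $X$. They give new cases of the Hodge conjecture and elements in Griffiths groups:

\begin{cor}\label{C}
Let $X$ and $Y$ be as in Theorem~\ref{A}.
\begin{itemize}
\item A Hodge class in $H^{2c}(Y,\Q)$ is algebraic if its component in $H^2(X,\HH^{2c-2})$ vanishes.
\item For very general $x\in X$ and every $k\ge1$, the Griffiths group of cycles of codimension $k+1$ on $A_x^k\times E^{k+1}$ has infinite rank. This is detected by the Abel--Jacobi map of an irreducible Hodge structure of level $2k+1$.
\end{itemize}
\end{cor}

For instance, the whole group $H^1(X,S^k\V_1\otimes(\Lambda^3\V_2)^{\otimes (k+1)})$, $k\ge1$, has type $(2k+2,2k+2)$, and the first statement applies to it.

The analogue of Theorem~\ref{B} for $k=0$ concerns the Albanese variety and is known \cite{mr}. For $k\ge1$ the Lefschetz theorem on $(1,1)$--classes is not available. The corresponding problem over modular curves asks for the cycles attached to CM newforms; see \cite{bdp}. The work of Bergeron, Millson and Moeglin \cite{bmm} on the Hodge conjecture for ball quotients deals with constant coefficients. The Hodge conjecture for CM abelian varieties \cite{oa} gives cycles on single fibres, and we do not use it. Keast and Kerr \cite{kk} classified the homogeneous variations which can carry normal functions.

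\medskip
The proof has four steps. In section~\ref{conf} we show that certain holomorphic forms on cyclic covers of configuration spaces come from Fermat hypersurfaces. The cycle responsible is the locus of rational functions whose partial quotients all have degree $3$, or all have degree $6$. In section~\ref{five} we multiply two such forms. For each $k$ divisible by $6$ this gives one non--zero class in $H^1(X,S^k\V_1)$ on a five--dimensional ball quotient. In section~\ref{surf} we prove that restrictions of Hecke translates of these classes span the first cohomology of every Picard modular surface. In section~\ref{mot} we deduce Theorem~\ref{A}.

Several ideas have earlier sources. The cohomology of braid groups with rank one coefficients was computed by Frenkel \cite{fr}, see also \cite{es}. The classes we use are the geometric counterpart of the bias of Gauss sums over $\F_q[T]$, and the passage to Fermat varieties imitates the Davenport--Hasse evaluation of these sums \cite{pa}. Spaces of rational functions are stratified by continued fractions in \cite{fk}. The products in section~\ref{five} were suggested by the Thomae formula for cyclic covers \cite{br}, and their non--vanishing uses the dominant monomial of Laughlin's wave function \cite{la}.

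The construction depends on the sixth roots of unity. We do not settle the case of other imaginary quadratic fields, the Hodge conjecture for the summands $H^2(X,\HH^i)$, or Murre's further conjectures on the filtration of the Chow groups.

\section{Local systems on ball quotients and $E$--algebraic classes}

In this section we fix the language used in the proofs. Varieties are complex, cohomology has complex coefficients unless stated otherwise, and Chow groups have rational coefficients.

\subsection{$E$--algebraic classes}

Let $U$ be smooth and quasi--projective. As in \cite{myz}, $W_0H^i(U)$ denotes the part of lowest weight, which is the image of the cohomology of a smooth compactification. A form of degree $i$ on $U$ is \emph{of the first kind} if it extends holomorphically to such a compactification. These forms are the classes of type $(i,0)$ in $W_0H^i(U)$, and they are birational invariants.

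\begin{defi}
Let $H^*_E(U)\subset H^*(U)$ be the span of the classes $z_*\gamma$ with $a\ge0$, $z\in CH^*(E^a\times U)$ and $\gamma\in H^*(E^a)$. We call its elements \emph{$E$--algebraic}.
\end{defi}

\begin{lemma}\label{formal}
(a) $H_E^*(U)$ is a subring and a sub--Hodge structure of $W_0H^*(U)$, and it contains the algebraic classes. It is preserved by pull--back and proper push--forward. Restriction to an open subset is surjective on $H^*_E$.

(b) Hodge classes in $H^*_E(U)$ are algebraic. An $E$--algebraic $i$--form of the first kind equals $z_*(\operatorname{vol}_i)$ for some $z\in CH^i(E^i\times U)\otimes\C$.

(c) A form of the first kind is $E$--algebraic if its pull--back to a finite \'etale cover of a dense open subset is.

(d) All cohomology classes of a Fermat hypersurface of degree $3$ or $6$ are $E$--algebraic.
\end{lemma}

\begin{proof}
Part (a) follows by taking products, pull--backs, images and closures of cycles. Since $E$ has complex multiplication, $H^{c,c}(E^a)$ is spanned by products of divisor classes. Together with the semisimplicity of polarizable Hodge structures this gives (b). For (c), push forward along the cover, extend by (a), and take the component of type $(i,0)$.

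The first cohomology of the Fermat curve of degree $3$ or $6$ is a sum of Hodge structures of rank two with an action of $K$. So its Jacobian is isogenous to a power of $E$. Now (d) follows from the inductive structure of Fermat varieties \cite{sk}.
\end{proof}

\subsection{The uniformizing local system}\label{unif}

Let $L$ be the tautological line bundle. The Higgs bundle of $\V_1$ is
$$
\sV^{1,0}\oplus\sV^{0,1}=(\Omega^1\otimes L^{-1})\oplus L^{-1},
$$
with the identity as Higgs field $\theta$. The fibre of $\sV^{1,0}$ at $\ell$ consists of the linear forms on $V_\R/\ell$.

An element $\alpha$ of $F^{k+1}H^1(X,\V_1^{\otimes k})$ is a closed logarithmic $1$--form with values in $(\sV^{1,0})^{\otimes k}$. So it is a section of $(\Omega^1)^{\otimes(k+1)}\otimes L^{-k}$. The equation $\theta\wedge\alpha=0$ says that $\alpha$ is symmetric under the exchange of the first factor with each of the others. Hence
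\begin{equation}\label{sym}
F^{k+1}H^1(X,\V_1^{\otimes k})=F^{k+1}H^1(X,S^k\V_1).
\end{equation}
We call such a class $E$--algebraic if it is so in $H^{k+1}(A^k)$. By Lemma~\ref{formal} this property does not change if we shrink $\Gamma$ or change the lattice $\Lambda$.

For $n=2$ we use the following facts, for which we refer to \cite{myz}. Let $X^*$ be the Baily--Borel compactification, and let $\W$ come from an irreducible representation of $SU(2,1)$. Then $H^1(X,\W)=IH^1(X^*,\W)$. By the theorem of Raghunathan, Li--Schwermer and Saper this group vanishes unless $\W$ is some $S^k\V_1$ or $S^k\V_2$. Finally $H^1(X,S^k\V_1)$ has type $(k+1,0)$ for $k\ge1$. Indeed, the only other contribution of the Higgs complex is $H^1(\overline X,L^{-k})$ on the toroidal compactification $\overline X$, and $L$ is nef and big.

\section{Algebraic cycles on configuration spaces}\label{conf}

In this section $r$ is $3$ or $6$, $q\ge1$ and $N=rq$. We write $\Psi$ for the variety of non--zero polynomials $\psi(T)$ of degree at most $r-2$. If a cyclic cover is obtained by extracting a root $s$, the \emph{$s$--part} of its cohomology or Borel--Moore homology is the eigenspace on which the deck group acts as it does on $s$.

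\subsection{A cycle defined by continued fractions}

Let $\sR$ be the variety of pairs $(f,d)$ of coprime polynomials, where $f$ is monic of degree $N$, and $d$ has smaller degree and is taken up to a scalar. The resultant defines an \'etale cyclic cover
$$
\widetilde\sR=\{(f,d,\sigma):\ \sigma^r\Res(f,d)=(-1)^{N(N-1)/2}\}/\Gm,
$$
where $c\in\Gm$ sends $(d,\sigma)$ to $(cd,c^{-q}\sigma)$. For $\psi\in\Psi$ let $\sR_\psi\subset\sR$ be the hypersurface on which $\psi d/f$ has residue zero at infinity, and let $\widetilde\sR_\psi$ be its preimage.

\begin{lemma}\label{cf}
There is a cycle $z$ of dimension $N+q-1$ on $\widetilde\sR$, with complex coefficients, which for every $\psi\in\Psi$ lies in $\widetilde\sR_\psi$ and spans the $\sigma$--part of $H^{BM}_{2(N+q-1)}(\widetilde\sR_\psi)$.
\end{lemma}

\begin{proof}
Normalize $d$ to be monic. Euclid's algorithm gives a unique expansion
$$
\frac df=\cfrac{1}{Q_1+\cfrac{b_2}{Q_2+\cdots+\cfrac{b_l}{Q_l}}}
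$$
with $b_j\ne0$ and $Q_j$ monic of degree $n_j\ge1$. Put $\delta_j=n_1+\cdots+n_j$, so that $\delta_l=N$. The pairs of a given type $(n_1,\dots,n_l)$ form a stratum isomorphic to $\A^N\times\Gm^{l-1}$. The union of the strata whose type is lexicographically at least a given one is closed. Following the resultant through the algorithm we find
$$
\Res(f,d)=\pm\prod_{j=1}^{l-1}b_{j+1}^{\,N-\delta_j}.
$$

Suppose that some $\delta_j$ is not divisible by $r$, and take the largest such $j$. Then $j<l$ and $\delta_{j+1}\ge r$. The function $d/f$ differs from its $j$--th convergent by $O(T^{-\delta_j-\delta_{j+1}})$ at infinity. As $\deg\psi\le r-2$, the equation of $\sR_\psi$ on this stratum does not involve $b_{j+1}$. So the intersection of the stratum with $\sR_\psi$ splits off a factor $\Gm$, along which the local system defined by $\sigma$ has non--trivial monodromy. The $\sigma$--part of the Borel--Moore homology over this intersection is therefore zero in all degrees.

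Suppose now that all $\delta_j$ are divisible by $r$. Then $d/f=O(T^{-r})$, so the stratum lies in every $\sR_\psi$, and the cover is trivial over it. Its dimension is $N+l-1\le N+q-1$. Equality holds only for the stratum $Z$ of type $(r,\dots,r)$.

Thus $Z$ is the only stratum which contributes to the $\sigma$--part in degree $2(N+q-1)$, and it contributes one dimension. Let $z$ be a non--zero combination of the closures of the $r$ sheets over $Z$ which transforms like $\sigma$. The long exact sequences of the stratification show that $z$ has the required property.
\end{proof}

\subsection{A correspondence with Fermat hypersurfaces}

Put $\Delta=\prod_{i<j}(t_i-t_j)$ and
$$
B=\Big\{(\psi,t,s)\in\Psi\times\A^N\times\Gm:\ \Delta\neq0,\ \ s^r=\Delta^{-2}\prod_i\psi(t_i)\Big\}.
$$
Let $B_\psi$ be the fibre over $\psi$. The symmetric group $S_N$ permutes the $t_i$ and fixes $s$.

\begin{prop}\label{fermat}
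Let $\psi_0\in\Psi$. Let $\beta$ be a form of the first kind of degree $(r-2)q$ on $B_{\psi_0}$ which lies in the $s$--part and on which $S_N$ acts by the sign. Then $\beta$ is the restriction of an $E$--algebraic form of the first kind $\kappa$ in the $s$--part of $H^*(B)$.
\end{prop}

\begin{proof}
We may assume $\beta\ne0$. Let $F\subset\p^{N-1}$ be the hypersurface $\sum u_i^r=0$, and let $F^\circ$ be the open set where all $u_i\ne0$. The eigenspace of $H^*(F)$ on which $\zeta\in\mu_r^N$ acts by $\prod\zeta_i^{-1}$ is a line in $H^{N-2}(F)$. It is spanned by the Griffiths residue $\gamma$ of
$$
\frac{(u_1\cdots u_N)^{r-2}}{(\sum u_i^r)^{(r-1)q}}\ \sum_i(-1)^iu_i\,du_1\wedge\cdots\widehat{du_i}\cdots\wedge du_N .
$$
Hence $S_N$ acts on $\gamma$ by the sign. The restriction of $\gamma$ to $F^\circ$ is non--zero, because classes supported on $u_i=0$ are fixed by the $i$--th factor of $\mu_r^N$.

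Define $\Phi_\psi:B_\psi\times F^\circ\to\widetilde\sR_\psi$ by
$$
f=\prod_i(T-t_i),\qquad \frac df=\sum_i\frac{u_i^r}{\psi(t_i)(T-t_i)},\qquad\sigma=\frac{s}{u_1\cdots u_N}.
$$
This is well defined, since $\Res(f,d)=\prod f'(t_i)u_i^r/\psi(t_i)$. The image is the open set $U_\psi$ where $f$ is squarefree and prime to $\psi$. The map is an \'etale Galois cover of $U_\psi$ with group $(\mu_r^N/\mu_r)\rtimes S_N$, where $\zeta$ multiplies $u_i$ by $\zeta_i$ and $s$ by $\prod\zeta_i$. In particular $U_\psi$ is smooth of dimension $2N-2$.

The class $\beta\otimes\gamma$ is invariant under this group. It therefore descends to a non--zero class in the $\sigma$--part of
$$
W_0H^{2(N-q-1)}(U_{\psi_0})\subset H^{BM}_{2(N+q-1)}(U_{\psi_0}).
$$
Restriction to an open subset is surjective on the lowest weight part of Borel--Moore homology. By Lemma~\ref{cf} we can therefore scale $z$ so that $\Phi_{\psi_0}^*z$ has class $\beta\otimes\gamma$.

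Since $z$ does not depend on $\psi$, the cycles $\Phi_\psi^*z$ are the fibres of a cycle on $B\times F^\circ$ which is flat over $\Psi$. Let $\overline z$ be its closure in $B\times F$. The $\gamma$--component of the class of $\overline z$ on $B_{\psi_0}\times F$ is $\beta\otimes\gamma$, as this can be checked over $F^\circ$. Let $\gamma^\vee$ be the dual class in the opposite eigenspace, and let $\kappa$ be the $s$--part of $\overline z_*\gamma^\vee$. Then $\kappa$ restricts to $\pm\beta$, and it is $E$--algebraic by Lemma~\ref{formal}. The class $\gamma^\vee$ has a single Hodge type, hence so has $\kappa$. This type must be that of $\beta$, so $\kappa$ is a form of the first kind.
\end{proof}

\subsection{An explicit form for $r=3$}

Let $N=3q$ and $f=\prod(T-t_i)$. For $I\subset\{1,\dots,N\}$ let $\Delta_I$ be the product of the $t_i-t_j$ with $i<j$ in $I$. For $a\in\C$ put
$$
\rho_q=\sum_{|I|=q}\Delta_I^3\bigwedge_{i\in I}\frac{dt_i}{f'(t_i)},\qquad
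\rho^a_q=\sum_{|I|=q}\Delta_I^3\bigwedge_{i\in I}\frac{dt_i}{(t_i-a)f'(t_i)},
$$
with the wedge products in increasing order. Both forms are $S_N$--invariant. On cubic covers we define
$$
\pi_q=\Delta^{1/3}\rho_q,\qquad \pi_q^a=\Big(\Delta\prod_i(t_i-a)\Big)^{1/3}\rho_q^a .
$$
The substitution $t_i\mapsto1/(t_i-a)$ turns $\rho_q$ into $\pm\prod(t_i-a)^q\rho^a_q$ and $\Delta$ into $\pm\Delta\prod(t_i-a)^{1-3q}$. So it turns $\pi_q$ into a non--zero constant times $\pi_q^a$.

\begin{prop}\label{explicit}
The forms $\pi_q$ and $\pi_q^a$ are of the first kind and $E$--algebraic.
\end{prop}

\begin{proof}
It is enough to treat $\pi_q$. For $\psi=1$ we have $\pi_q=s\Delta\rho_q$, on which $S_N$ acts by the sign. By Proposition~\ref{fermat} it remains to show that $\pi_q$ is of the first kind.

Use the Fulton--MacPherson compactification \cite{fm} of the configurations $(t_1,\dots,t_N,\infty)$ on $\p^1$. Its normalization in the cubic cover has quotient singularities. Hence it suffices to prove regularity at the general point of each boundary divisor. Along such a divisor a cluster of the $t_i$ either collides at a finite point or tends to $\infty$.

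In the first case, note that $\rho_q$ is translation invariant. It is also killed by contraction with $\sum\partial/\partial t_i$. Indeed, put $f_{I'}=\prod_{j\in I'}(T-t_j)$ for $|I'|=q-1$. The coefficients of the contraction are multiples of $\sum_if_{I'}(t_i)^3/f'(t_i)$, and this is the sum of the residues of $f_{I'}^3/f=O(T^{-3})$. So we may fix one point of the cluster at $0$, and we put $h=f$. In the second case we pass to $\pi_q^0$ and put $h=Tf$.

In both cases the form is now
$$
\sum_{|I|=q}\tau_I,\qquad\tau_I=\Delta(h)^{1/3}\Delta_I^3\bigwedge_{i\in I}\frac{dt_i}{h'(t_i)} .
$$
Here $\Delta(h)$ is the product of the differences of the roots of $h$, one root is fixed at $0$, and $I$ runs through sets of moving roots. A cluster $J$ of $\mu$ roots, including $0$, is given by $t_i=\varepsilon\xi_i$, and the divisor is $\varepsilon=0$.

Let $I$ be a set of moving roots of any size, and put $\nu=|I\cap J|$ and $c=\mu-3\nu$. Then $\tau_I$ is a logarithmic form times $\varepsilon$ to the power
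$$
\frac{\mu(\mu-1)}6+\frac{3\nu(\nu-1)}2-\nu(\mu-1)+\nu=\frac{c(c-1)}6\ \ge0 .
$$
So $\pi_q$ has at most a logarithmic pole. Its contraction with $\varepsilon\,\partial/\partial\varepsilon=\sum_{i\in J}t_i\,\partial/\partial t_i$ equals
$$
\sum_{|I'|=q-1}\pm\,\tau_{I'}\cdot\frac1{2\pi i}\oint\frac{Tf_{I'}(T)^3}{h(T)}\,dT,
$$
where the integral is over a small fixed circle around $0$. The integral is holomorphic in $\varepsilon$. Let $c$ be the integer attached to $I'$. If $c\ge2$, then $\tau_{I'}$ has positive order. If $c\le1$, then at $\varepsilon=0$ the integrand has order $1-c\ge0$ at $T=0$, so the integral vanishes at $\varepsilon=0$. Hence the residue of $\pi_q$ along the divisor is zero.
\end{proof}

\section{A five--dimensional ball quotient: a non--vanishing theorem}\label{five}

In this section $q>0$ is even and $k=3q$. We prove:

\begin{theorem}\label{nonvan}
For every $k>0$ divisible by $6$ there are a hermitian space $V$ of signature $(5,1)$, a congruence quotient $X$ of its ball, and a non--zero $E$--algebraic class in $F^{k+1}H^1(X,S^k\V_1)$.
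\end{theorem}

\subsection{A product of three forms}

Let $a_1,a_2,a_3$ be distinct constants, let $x$ be a variable, and let $t=(t_1,\dots,t_k)$. Put
$$
\delta(T)=(T-a_1)(T-a_2)(T-a_3),\qquad\varphi(T)=(T-x)\,\delta(T).
$$
Let $\pi'$ be the pull--back of $\pi^{a_3}_{q+1}$ under $(x,t)\mapsto(x,a_1,a_2,t)$. It is $\big(\delta(x)\Delta(t)\prod\varphi(t_i)\big)^{1/3}$ times a rational form.

\begin{lemma}\label{three}
For general $a_1,a_2,a_3$ we have $\pi'\wedge\pi^0_q(t)\wedge\pi_q(t)\ne0$.
\end{lemma}

\begin{proof}
Up to a non--zero factor, the coefficient of $dx\wedge dt_1\wedge\cdots\wedge dt_k$ is
$$
\sum\pm\,\Delta_{I_0}^3\Delta_{I_1}^3\Delta_{I_2}^3\prod_{i\in I_1}t_i\prod_{i\in I_2}\frac{t_i(t_i-x)^2}{\delta(t_i)} .
$$
The sum runs over the ordered partitions of $\{1,\dots,k\}$ into three sets of size $q$. They come from $\pi_q^0$, $\pi_q$ and $\pi'$ respectively. Put $x=a_1=0$, multiply by $(a_2a_3)^q$ and let $a_2,a_3\to\infty$. The limit is
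$$
\sum\pm\prod_{c=0}^2\Big(\Delta_{I_c}^3\prod_{i\in I_c}t_i^c\Big).
$$
We show that $\prod t_i^{i-1}$ occurs in this polynomial.

The Newton polytope of the $c$--th factor has as vertices the permutations of $(c,c+3,\dots,c+3q-3)$, and these have coefficient $\pm1$. By strict convexity, the sum of the squares of the exponents is maximal exactly at the vertices. The three maxima add up to $0^2+1^2+\cdots+(k-1)^2$. So $\prod t_i^{i-1}$ can only be a product of three vertex monomials. This forces $I_c=\{i:\ i-1\equiv c \bmod 3\}$, and the coefficient is $\pm1$.
\end{proof}

Fix such $a_1,a_2,a_3$. We apply Proposition~\ref{fermat} with $r=6$, $N=k$ and $\psi_0=T^2$. On $B_{\psi_0}$ we have $s^6=\Delta^{-2}\prod t_i^2$. Consider the form
$$
\beta=s\,\Delta\,\rho_q^0\wedge\rho_q
$$
of degree $2q=4\cdot k/6$. It lies in the $s$--part, and $S_k$ acts on it by the sign. On each component of a finite \'etale cover it is a constant multiple of $\pi_q^0\wedge\pi_q$, so it is of the first kind. We obtain an $E$--algebraic form $\kappa$ on $B$ which extends $\beta$.

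Let $\Psi_1\cong\A^4$ be the space of polynomials $\psi$ of degree at most $4$ in which $T^2$ has coefficient $1$. Restrict $\kappa$ to $\psi\in\Psi_1$ and form $\pi'\wedge\kappa$. The roots of $\Delta$ cancel, so that
\begin{equation}\label{alpha}
\alpha=\pi'\wedge\kappa=\delta(x)^{1/3}\,w_1\cdots w_k\cdot(\text{a rational form in }x,\psi,t),
\end{equation}
where $w_i^6=\varphi(t_i)^2\psi(t_i)$. By Lemma~\ref{formal} and Proposition~\ref{explicit}, $\alpha$ is an $E$--algebraic $(k+1)$--form of the first kind on the variety with coordinates $x,\delta(x)^{1/3},\psi,t_i,w_i$. It is non--zero, since its restriction to $\psi=T^2$ is non--zero by Lemma~\ref{three}.

\subsection{The Deligne--Mostow family}

Regard $\psi$ as a binary quartic. Let $S\subset\A^1\times\Psi_1=\A^5$ be the set of $(x,\psi)$ for which $\varphi\psi$ has eight distinct zeros on $\p^1$. It is birational to the moduli space of four ordered and four unordered points on $\p^1$. Let $S'\to S$ be the cover defined by $\delta(x)^{1/3}$. The curves
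$$
w^6=\varphi(T)^2\psi(T)
$$
have a smooth projective model $C\to S$.

Let $J\to S$ be the part of the relative Jacobian on which $\mu_6$ acts by faithful characters. Let $\W$ be the $w$--part of the local system of first cohomology groups. It has rank $6$, and its holomorphic part has the basis $wT^idT/\varphi\psi$, $0\le i\le4$. So the rational homology $V$ of a fibre of $J$ is a hermitian space of signature $(5,1)$. This is the family of Deligne and Mostow \cite{dm} with four weights $1/3$ and four weights $1/6$.

\begin{lemma}\label{congruence}
There are a neat congruence subgroup $\Gamma\subset U(V)$, a dense open subset $X^\circ$ of $X=\Gamma\backslash\B_5$, and a dominant morphism $X^\circ\to S'$ with the following property. The pull--back of $J$ is the twist of $A$ by a character $\pi_1(X^\circ)\to\mu_6$.
\end{lemma}

\begin{proof}
The period map of the sextic covers identifies the moduli space of stable divisors of degree $12$ on $\p^1$ with $U(\Lambda_{10})\backslash\B_9$. Here $U(\Lambda_{10})$ is the full unitary group of a hermitian $\sO_K$--lattice of rank $10$. This is due to Deligne--Mostow, Thurston and Allcock \cite{dm,th,al}; see also \cite{hl}.

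Our configurations are the divisors of $\varphi^2\psi$, which have four double points. The space $V$ is the orthogonal complement in $\Lambda_{10}\otimes\Q$ of the four vanishing cycles, and on this stratum the period map is that of $J$. Thus $\B_5$ is an intersection of four mirrors in $\B_9$. A general point of $\B_5$ determines a divisor with four double points, and the mirrors label these points. If $\Gamma$ is a small enough congruence subgroup, its elements, extended by the identity on $V^\perp$, preserve $\Lambda_{10}$ and each of the four mirrors. We obtain a dominant morphism $X^\circ\to S$ which inverts the period map. The monodromy of $J$ along $X^\circ$ then agrees with that of $A$ up to scalars, and these lie in $\mu_6$.

It remains to lift this morphism to $S'$. Let $\epsilon$ be the cubic character of $\pi_1(S)$ which defines $S'$. The group $H_1(S,\Z)$ is generated by loops around the components of $\A^5\setminus S$. These loops act on $\W$ by complex reflections:
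\begin{itemize}
\item of order $3$, all with the same eigenvalue, along the three divisors $x=a_i$;
\item of order $2$ where $\varphi$ and $\psi$ have a common zero;
\item of order $3$ along the discriminant of $\psi$, which is irreducible.
\end{itemize}
Let $\epsilon'$ be the cubic character obtained from the $3$--torsion of the Jacobian of $y^2=\psi(T)$ and the quotient $SL_2(\F_3)\to\Z/3$. It is non--trivial on the loop of the third kind and trivial on the others. Hence $\epsilon$ is a product of powers of $(\det\W)^2$ and $\epsilon'$.

Let $\Lambda'$ be the first cohomology of $\p^1\setminus\{\varphi\psi=0\}$ with coefficients in the rank one $\sO_K$--local system defined by $w$. It is a lattice in $\W$. Modulo $\sqrt{-3}$ the coefficient system becomes the quadratic one defined by $\sqrt\psi$. So $\Lambda'/\sqrt{-3}\Lambda'$ contains $H^1(\{y^2=\psi\},\F_3)$. Shrink $\Gamma$ so that it acts trivially on $\Lambda'/3\Lambda'$. Then $\pi_1(X^\circ)$ acts on this module through $\mu_6$. As the rank is $6$, the character $\det\W$ is trivial on $\pi_1(X^\circ)$. The action modulo $\sqrt{-3}$ is by $\pm1$, so $\epsilon'$ is trivial as well. Therefore $\epsilon$ is trivial on $\pi_1(X^\circ)$.
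\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvan}]
By Lemma~\ref{formal}(c), the form \eqref{alpha} is a non--zero $E$--algebraic form of the first kind on the fibre power $C^k$ over $S'$. The group $\mu_6^k$ acts on it as on $w_1\cdots w_k$. By the Leray spectral sequence it therefore lies in $H^1(S',\W^{\otimes k})$.

The identification of $\W$ with a summand of the cohomology of $J$ is induced by a divisor class on $C\times_SJ$. So $\alpha$ is also $E$--algebraic as a class on $J^k$. Pull it back to $X^\circ$, where it remains non--zero. Since $6$ divides $k$, the twist in Lemma~\ref{congruence} does not affect the $k$--th tensor power, and we get a form of the first kind in $H^1(X^\circ,\V_1^{\otimes k})$. The families $J$ and $A$ become isomorphic over a finite \'etale cover of $X^\circ$. Hence this form extends to an $E$--algebraic form on $A^k$ by Lemma~\ref{formal}(c). We conclude by \eqref{sym}.
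\end{proof}

\section{The first cohomology of local systems on Picard modular surfaces}\label{surf}

In this section we prove Theorem~\ref{B}. We use nothing about the classes of Theorem~\ref{nonvan} beyond their existence. We write $\A_f$ for the finite adeles and $K^1$ for the norm one torus of $K$.

\subsection{Fourier--Jacobi coefficients}

Let $V$ have signature $(n,1)$ and put $G=U(V)$. Define
$$
\sH_k(V)=\varinjlim_U F^{k+1}H^1\big(G(\Q)\backslash(\B_n\times G(\A_f)/U),\,S^k\V_1\big),
$$
where $U$ runs through the compact open subgroups. An element $\alpha$ is a smooth $G(\Q)$--equivariant function on $G(\A_f)$. Its values $\alpha(g)$ are closed holomorphic $1$--forms on $\B_n$ with coefficients in $S^k\sV^{1,0}$. The group $G(\A_f)$ acts by right translation, and a scalar $u\in K^1(\Q)$ acts by $u^{-k}$.

Let $\sH^E_k(V)$ be the subspace of those $\alpha$ for which all $\alpha(g)$ are $E$--algebraic. It is stable under $G(\A_f)$. It is also stable under multiplication by $\lambda\circ\det$, for every character $\lambda$ of the compact group $K^1(\Q)\backslash K^1(\A_f)$.

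Write $\alpha(g)=d\nu$, where $\nu$ is a holomorphic map from $\B_n$ to the homogeneous polynomials of degree $k$ on $V_\R$. On the cone over $\B_n$ define the \emph{Eichler integral} $F(v)=\nu([v])(v)$. The values of $d\nu$ at $[v]$ are killed by contraction with $v$. It follows that $\nu$ is a constant multiple of the $k$--th derivative of $F$. So $F$ determines $\alpha(g)$, and $\alpha(g)$ determines $F$ up to a polynomial of degree $k$.

Since $n\ge2$, we can write $V=Ke\oplus V_0\oplus Ke'$. Here $e,e'$ are isotropic, $\langle e,e'\rangle=\sqrt{-3}$, and $V_0$ is their positive definite orthogonal complement. The points of $\B_n$ are the lines through the vectors $\tau e+y+e'$ with $2\sqrt3\operatorname{Im}\tau>\langle y,y\rangle$. Let $\sN$ be the unipotent radical of the stabilizer of $Ke$. It is a Heisenberg group, and its centre acts by translations in $\tau$. A lattice of such translations changes $F$ only by polynomials. Hence
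$$
F(\tau,y)=\text{polynomial}+\sum_{a\in\Q}\vartheta_a(y)\,e^{2\pi ia\tau}.
$$
For $a\ne0$ the coefficient $\vartheta_a=\vartheta_a(\alpha(g))$ depends only on $\alpha(g)$. It lies in the space $\Theta_a(V_0)$ of entire functions $\vartheta$ for which $\vartheta(y)e^{2\pi ia\tau}$ is invariant under some lattice in $\sN(\Q)$. This space of theta functions is zero for $a<0$.

If $\alpha(g)\ne0$, then $\vartheta_a\ne0$ for some $a>0$. Otherwise $\alpha(g)$ would be invariant under an arithmetic lattice and under the real centre of $\sN$. By Borel's density theorem it would be invariant under $SU(V_\R)$. But $S^{k+1}\Omega^1\otimes L^{-k}$ has no invariant section.

Fix $a>0$ and drop it from the notation for $\Theta$. We recall the standard properties of this space; see \cite{gr,ms}. The action of $\sN(\Q)$ on $\Theta(V_0)$ extends to an irreducible smooth representation of $\sN(\A_f)$. The Weil representation $\omega$ extends it further to $\sN(\A_f)\rtimes U(V_0)(\A_f)$. After a twist by a character of the determinant we may assume that $\gamma\in U(V_0)(\Q)$ acts by $\vartheta\mapsto\vartheta\circ\gamma^{-1}$. For an orthogonal sum $V_0=V_1\oplus V''$ we have $\Theta(V_0)=\Theta(V_1)\otimes\Theta(V'')$, and $\omega$ restricts to the tensor product of two such Weil representations.

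Let $\sF(V_0)$ be the space of locally constant functions on the compact set $U(V_0)(\Q)\backslash U(V_0)(\A_f)$. The formula
$$
\FJ_a(\alpha)(h)=\omega(h)^{-1}\vartheta_a(\alpha(h)),\qquad h\in U(V_0)(\A_f),
$$
defines a map $\FJ_a:\sH_k(V)\to\Theta(V_0)\otimes\sF(V_0)$. We have $\vartheta_a(\alpha(bh))=b\cdot\vartheta_a(\alpha(h))$ for $b\in\sN(\Q)$, and by density for $b\in\sN(\A_f)$. So $\FJ_a$ is equivariant for $\sN(\A_f)$, acting on the first factor only.

\begin{lemma}\label{free}
Suppose that $\sH_k^E(V)\ne0$. Then there are a character $\chi_0$ of $K^1(\A_f)$, a number $a>0$ and a function $f\in\sF(V_0)$ with $f(1)\ne0$ which have the following property. For every $\vartheta\in\Theta(V_0)$ there is an $\alpha\in\sH^E_k(V)$ with central character $\chi_0$ and $\FJ_a(\alpha)=\vartheta\otimes f$.
\end{lemma}

\begin{proof}
Choose $\alpha_0\in\sH_k^E(V)$ with a central character $\chi_0$ and with $\alpha_0(1)\ne0$. Choose $a$ with $\FJ_a(\alpha_0)(1)\neq0$. Since $\Theta(V_0)$ is irreducible, the image under $\FJ_a$ of the $\chi_0$--part of $\sH_k^E(V)$ has the form $\Theta(V_0)\otimes\sF'$. Some $f\in\sF'$ does not vanish at $1$.
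\end{proof}

\subsection{Two results on theta series}

The first one describes $\sH_k(V)$ for surfaces. In this case $U(V_0)=K^1$.

\begin{theorem}[Rogawski, Gelbart--Rogawski]\label{GR}
Let $n=2$. Then $\sH_k(V)$ is a direct sum of pairwise non--isomorphic irreducible representations $\sigma$. Each of them is the finite part of a theta lift from $U(1)$, twisted by a character of the determinant. If $\FJ_a(\sigma)\ne0$, then
$$
\FJ_a(\sigma)=\Theta(V_0)\otimes\eta_\sigma
$$
for a character $\eta_\sigma$ of $K^1(\Q)\backslash K^1(\A_f)$. For fixed $a$, such a $\sigma$ is determined by $\eta_\sigma$ and its central character.
\end{theorem}

Let us explain how this is read off from the references. The group $H^1=IH^1$ is $L^2$--cohomology \cite{zu}, so it is computed by the discrete spectrum. Its holomorphic part comes from a single non--tempered representation of $U(2,1)$. By \cite{ro} the discrete representations with this component at infinity lie in the non--tempered endoscopic $A$--packets and have multiplicity one. By \cite{gr} the discrete members of these packets are the twisted theta lifts from $U(1)$.

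In the mixed model such a theta series is a sum over $x\in K$. The term of $x\ne0$ has index $a_0x\bar x$ for a fixed $a_0$, and it is a theta series for $\sN\rtimes U(V_0)$. So the $\sigma$ with $\FJ_a(\sigma)\neq0$ all come from one Weil representation. If $\sigma$ is the lift of $\chi$, twisted by $\lambda\circ\det$, then up to fixed characters $\eta_\sigma$ equals $\lambda$ and the central character equals $\chi\lambda^3$. This gives the last two assertions.

\medskip
The second result is the reason why we need a ball of dimension five. Let $V''$ be positive definite and let $j\ge0$. Let $\xi$ be a smooth character of $K^1(\A_f)$ with $\xi(u)=u^{-j}$ on $K^1(\Q)$. For $v\in S^jV''_\R$ let $\partial_v$ be the corresponding differential operator, and put
$$
P_{\xi,v}(\vartheta)=\int_{K^1(\Q)\backslash K^1(\A_f)}\xi(u)^{-1}\,\big(\partial_v\,\omega(u)\vartheta\big)(0)\,du,\qquad\vartheta\in\Theta(V'').
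$$
Here $u$ acts on $V''$ as a scalar.

\begin{lemma}\label{rallis}
If $\dim V''=3$, then $P_{\xi,v}\ne0$ for some $v$.
\end{lemma}

\begin{proof}
The functions $h\mapsto P_{\xi,v}(\omega(h)\vartheta)$ describe the theta lift to $U(V'')$ of the automorphic character of $U(1)$ given by $\xi$. The archimedean vectors are the polynomials of degree $j$ in the Fock model, and they have the required weight. Since $\dim V''>2$, Rallis' inner product formula applies in the convergent range \cite{li}. It expresses the square of the Petersson norm of the lift as a non--zero multiple of the absolutely convergent product
$$
\prod_p\int_{K^1(\Q_p)}\langle\omega(u)\vartheta_p,\vartheta_p\rangle\,\xi_p(u)^{-1}du .
$$
It is enough to make each factor non--zero. The space $V''_p$ contains a hyperbolic plane. In the corresponding mixed model $\vartheta_p$ is a vector valued Schwartz function on $K\otimes\Q_p$, and $u$ multiplies the variable. Take a fixed vector times the characteristic function of a small neighbourhood of $1$. Then only a small open subgroup contributes to the integral, and the integrand is a positive constant there.
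\end{proof}

\subsection{Restriction from $\B_5$ to $\B_2$}

\begin{theorem}\label{all}
Let $V'$ have signature $(2,1)$ and let $k'\ge0$. Then $\sH^E_{k'}(V')=\sH_{k'}(V')$.
\end{theorem}

\begin{proof}
Let $\sigma\subset\sH_{k'}(V')$ be irreducible, with central character $\chi_\sigma$. Choose $k>k'$ divisible by $6$ and put $j=k-k'$. Let $V$ be as in Theorem~\ref{nonvan}, and let $\chi_0,a,f$ be as in Lemma~\ref{free}.

Multiplying the hermitian form of $V'$ by a positive rational number does not change $\sH_{k'}(V')$ or $\sH^E_{k'}(V')$. It rescales $\tau$, and hence the indices of the Fourier--Jacobi coefficients. So we may assume $\FJ_a(\sigma)\ne0$. Write $V'=Ke\oplus V_1\oplus Ke'$. The space $V_0$ has dimension $4$ and represents every positive rational number. Hence we can embed $V_1$ in $V_0$, and then $V=V'\oplus V''$ with $V''$ positive definite of dimension $3$.

For $v\in S^jV''_\R$ let $r_v$ be the operation which restricts a form from $\B_5$ to $\B_2$, contracts its coefficients with $v$, and restricts them to $V'_\R$. Up to a constant it acts on Eichler integrals by $F\mapsto(\partial_vF)|_{V'_\R}$. It preserves $E$--algebraic classes. Indeed, over the surface the family of $V$ is isogenous to $A'\times E^3$, where $A'$ is the family of $V'$. The operation $r_v$ consists of pull--back to $(A')^{k'}\times E^{3j}$, cup product with a class on $E^{3j}$, and push--forward to $(A')^{k'}$.

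Let $h\in U(V_1)(\A_f)$, and let $u\in K^1(\A_f)$ act as a scalar on $V''$ and trivially on $V'$. There is a finite Fourier expansion
$$
f(hu)=\sum_{\eta,\eta'}c_{\eta,\eta'}\,\eta(h)\,\eta'(u).
$$
As $f(1)\ne0$, we can fix $\eta_0,\eta_0'$ with $c_{\eta_0,\eta_0'}\ne0$. Put
$$
\lambda=\eta_\sigma\eta_0^{-1},\qquad\xi=\chi_0\lambda^3\chi_\sigma^{-1}.
$$
Then $\xi(u)=u^{-j}$ on $K^1(\Q)$.

Let $0\ne\vartheta_1\in\Theta(V_1)$ and $\vartheta''\in\Theta(V'')$. By Lemma~\ref{free} there is an $\alpha\in\sH_k^E(V)$ with central character $\chi_0$ and $\FJ_a(\alpha)=\vartheta_1\otimes\vartheta''\otimes f$. Define
$$
\beta(g)=\int_{K^1(\Q)\backslash K^1(\A_f)}\xi(u)^{-1}\,r_v\,\alpha(gu)\,du,\qquad g\in U(V')(\A_f).
$$
The integral is a finite sum, so $\beta\in\sH^E_{k'}(V')$. Its central character is $\chi_0\xi^{-1}$. From the action of $r_v$ on Eichler integrals we get, up to a non--zero constant,
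$$
\FJ_a(\beta)=\vartheta_1\otimes\sum_\eta\Big(\sum_{\eta'}c_{\eta,\eta'}\,P_{\xi/\eta',v}(\vartheta'')\Big)\,\eta .
$$
By Lemma~\ref{rallis} we can choose $v$ with $P_{\xi/\eta'_0,v}\ne0$. The functionals $P_{\xi/\eta',v}$ transform under $K^1(\A_f)$ by distinct characters, so the non--zero ones are linearly independent. Hence we can choose $\vartheta''$ so that $\eta_0$ has a non--zero coefficient in $\FJ_a(\beta)$.

Now $(\lambda\circ\det)\,\beta$ lies in $\sH^E_{k'}(V')$. Its central character is $\chi_\sigma$, and $\eta_\sigma$ occurs in its Fourier--Jacobi coefficient. By Theorem~\ref{GR} its component in $\sigma$ is non--zero. Since $\sH_{k'}(V')$ is multiplicity free, $\sigma\subset\sH^E_{k'}(V')$.
\end{proof}

Theorem~\ref{B} follows from Theorem~\ref{all}, section~\ref{unif} and Lemma~\ref{formal}(b).

\section{The motives of the compactified families}\label{mot}

In this section $n=2$, and $Y$ is a smooth projective toroidal compactification of $A^m$. We put $g=3m$ and $d=\dim Y=g+2$.

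\subsection{Cohomology outside the middle degree of the base}

\begin{prop}\label{outer}
For $j\ne2$, the lowest weight part of the summand $H^j(X,\HH^i)$ in \eqref{leray} is $E$--algebraic.
\end{prop}

\begin{proof}
{\bf Case 1.} $j=0$. The group $\Gamma$ is Zariski dense in $SU(V)$. By classical invariant theory for $SL_3$, the algebra $H^0(X,\HH^*)$ is generated by contractions and determinants. These are linear combinations of pull--backs, under $\sO_K$--linear homomorphisms $A^m\to A$, of the polarization and of generators of $\Lambda^3\V_1$ and $\Lambda^3\V_2$. So it suffices to treat $\Lambda^3\V_1$.

The line $\Lambda^3\V_1\otimes H^{0,1}(E)$ and its conjugate span the Weil classes of the fourfold $A_x\times E$. Schoen \cite{sc} proved that the Weil classes of abelian fourfolds for $\Q(\sqrt{-3})$ are algebraic. Since they are monodromy invariant, spreading out gives cycles on $A\times E$ which restrict to them on the fibres. Hence some class in $H^3_E(A)$ restricts to a generator of $\Lambda^3\V_1$. Its component in $H^0(X,\HH^3)$ is again $E$--algebraic.

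{\bf Case 2.} $j=1$. By section~\ref{unif}, $H^1(X,\HH^i)$ is spanned by the images of the groups $F^{k+1}H^1(X,S^k\V_1)$ under maps of local systems $S^k\V_1\to\HH^i$, and by their conjugates. By fibrewise Poincar\'e duality, such a map is induced by a flat section $c$ of the cohomology of the fibres of $A^k\times_XA^m$. On $H^1$ it is given by $\alpha\mapsto\pm\, pr_{2*}(pr_1^*\alpha\cup c)$. Here $c$ is $E$--algebraic by Case 1, and $\alpha$ is $E$--algebraic by Theorem~\ref{all}.

{\bf Case 3.} $j\ge3$. The lowest weight part of $H^3(X,\HH^i)$ is the image of $IH^3(X^*,\HH^i)$. By the hard Lefschetz theorem on $X^*$ it is the product of $H^1(X,\HH^i)$ with a divisor class, so Case 2 applies. Finally $H^4(X,\HH^i)=0$, as $X$ is not compact.
\end{proof}

\subsection{The boundary}

The boundary $D=Y\setminus A^m$ is stratified by torus torsors over abelian varieties isogenous to powers of $E$; see \cite{pi} and \cite[\S3]{wi}. This is the only property of $Y$ that we use. It was exploited in a related way by Wildeshaus \cite{wi}.

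Call a Chow motive an \emph{$E$--motive} if it is a direct summand of a finite sum of Tate twists of motives $h(E^a)$. Such motives are finite dimensional in the sense of Kimura. Hence their homologically trivial endomorphisms are nilpotent, and a non--zero $E$--motive has non--zero cohomology \cite{ki}. Their K\"unneth projectors are algebraic, so they have Chow--K\"unneth decompositions.

Let $I\subset CH^*(Y\times Y)$ be the ideal of correspondences which factor through an $E$--motive. It is stable under transposition, and it maps $H^*(Y)$ into $H^*_E(Y)$.

\begin{lemma}\label{boundary}
Every cycle supported on $Y\times D$ or on $D\times Y$ lies in $I$. A class in $H^*(Y)$ is $E$--algebraic if its restriction to $A^m$ is.
\end{lemma}

\begin{proof}
Let $D'\subset D$ be a closed union of strata. Let $Z$ be a stratum which is open in $D'$, and let $Z\to Z_0$ be its torsor structure. Choose a smooth compactification $\overline Z$ of $Z$ which maps to both $Z_0$ and $Y$. Since $Z$ is open in a vector bundle over $Z_0$, the pull--back $CH^*(Y\times Z_0)\to CH^*(Y\times Z)$ is onto. So a cycle on $Y\times D'$ is the sum of a cycle on $Y\times(D'\setminus Z)$ and of one obtained from $Y\times Z_0$ through $Y\times\overline Z$. The latter lies in $I$. The first claim follows by induction and transposition.

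In the same way $H^*(Z_0)\to W_0H^*(Z)$ is onto. The same induction, applied to the lowest weight part of Borel--Moore homology, shows that the kernel of $H^*(Y)\to H^*(A^m)$ is $E$--algebraic. The second claim now follows from Lemma~\ref{formal}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Write $h(Y)=P\oplus M$, where $P$ is an $E$--motive whose cohomology has the largest possible dimension. Then $M$ has no non--zero $E$--motive as a summand.

Let $P'$ be an $E$--motive and let $w:P'\to M\to P'$ be a composite of two morphisms. By Kimura's theorem $w$ satisfies a polynomial equation over $\Q$. If $w$ were not nilpotent, some polynomial in $w$ without constant term would be a non--zero idempotent. Its image would be a summand of $M$. So $w$ is nilpotent. This has two consequences.
\begin{itemize}
\item[(i)] $I\cap\End(M)$ is a nil ideal.
\item[(ii)] Every composite $P'\to M\to P''$ between $E$--motives is zero on cohomology.
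\end{itemize}
To see (ii), note that otherwise some morphism of Hodge structures $H^*(P'')\to H^*(P')$ would complete the composite to a non--zero idempotent of $H^*(P')$. This morphism is algebraic, which contradicts the nilpotence.

The variety $A^m\times_XA^m$ is proper over both factors, so it is closed in $Y\times A^m$ and in $A^m\times Y$. Hence the closure in $Y\times Y$ of a relative correspondence acts compatibly with restriction to $A^m$. For the same reason, and by Lemma~\ref{boundary}, taking closures is a ring homomorphism
$$
CH^*(A^m\times_XA^m)\longrightarrow CH^*(Y\times Y)/I .
$$
Let $\Pi_0,\dots,\Pi_{2g}$ be the relative projectors of Deninger and Murre \cite{demu}. The projector $\Pi_i$ cuts out the summands $H^*(X,\HH^i)$ in \eqref{leray}, and its transpose is $\Pi_{2g-i}$. The projector onto $P$ lies in $I$. So by (i) the images of the $\Pi_i$ lift to orthogonal idempotents $e_i\in\End(M)$ with sum $1$.

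Let $t\ne i+2$. Proposition~\ref{outer} and Lemma~\ref{boundary} give
$$
e_iH^t(Y)\subset H^*_E(Y),\qquad {}^te_iH^{2d-t}(Y)\subset H^*_E(Y).
$$
For the second inclusion we use $2d-t\ne(2g-i)+2$. The two spaces on the left are Poincar\'e dual to each other. On the other hand, for $E$--algebraic classes $c,c'$ the number $\int_Ye_i(c)\cup c'$ is a sum of matrix coefficients of composites as in (ii), so it is zero. Hence $e_iH^t(Y)=0$.

Thus the motive $M_i=(Y,e_i)$ has cohomology only in degree $i+2$. Together with a Chow--K\"unneth decomposition of $P$, the sum
$$
h(Y)=P\oplus M_0\oplus\cdots\oplus M_{2g}
$$
gives a Chow--K\"unneth decomposition of $Y$.

By K\"unnemann \cite{ku}, the relative motives defined by $\Pi_i$ and $\Pi_{2g-i}$ are isomorphic up to a Tate twist. Taking closures, we get morphisms in both directions between $M_i$ and a twist of $M_{2g-i}$ whose composites are the identity modulo $I$. By (i) they are isomorphisms. So there is an algebraic isomorphism $H^{2d-t}(M)\to H^t(M)$ for every $t$.

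By hard Lefschetz on $Y$ and semisimplicity, the Hodge structures $H^{2d-t}(P)$ and $H^t(P)$ are then isomorphic up to a twist. Such an isomorphism is algebraic, since $P$ is an $E$--motive. Altogether we have algebraic isomorphisms $H^{2d-t}(Y)\to H^t(Y)$ for all $t$. By Kleiman \cite{kl} this is equivalent to the standard conjecture of Lefschetz type, which implies the other standard conjectures in characteristic zero. \qed

\subsection{Proof of Corollary~\ref{C}}

A class as in the first statement is $E$--algebraic by Proposition~\ref{outer} and Lemma~\ref{boundary}. So it is algebraic by Lemma~\ref{formal}(b).

For the second statement, consider the cohomology in degree $2k+1$ of the fibres of $A^k\times E^{k+1}\to X$. Let $\M$ be the rational subvariation whose complexification is the sum of $S^k\V_1\otimes H^{0,k+1}(E^{k+1})$ and its conjugate. The group $H^1(X,\M)$ has type $(k+1,k+1)$ and is $E$--algebraic. So each $c\in H^1(X,\M)$ is the class of a cycle, which is homologically trivial on the fibres. The $\M$--component of its normal function has cohomology class $c$. If $c\ne0$, its value at a very general $x$ therefore has infinite order.

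For such $x$ the Mumford--Tate group of $\M_x$ contains the image of $SU(V)$. Hence $\M_x$ is an irreducible Hodge structure of level $2k+1>1$, and its Abel--Jacobi map kills algebraically trivial cycles up to torsion. So the Griffiths group has rank at least $\dim H^1(X,\M)$. This dimension is unbounded as $\Gamma$ shrinks. Indeed, there is a non--zero class by Kazhdan's theorem \cite{ka,bw}, and $SU(V)(\A_f)$ has no non--trivial smooth representation of finite dimension. \qed

\begin{thebibliography}{99}

\bibitem{al} D. Allcock, \emph{The Leech lattice and complex hyperbolic reflections}, Invent. Math. 140 (2000).

\bibitem{bmm} N. Bergeron, J. Millson, C. Moeglin, \emph{The Hodge conjecture and arithmetic quotients of complex balls}, Acta Math. 216 (2016).

\bibitem{br} M. Bershadsky, A. Radul, \emph{Fermionic fields on $Z_N$--curves}, Comm. Math. Phys. 116 (1988).

\bibitem{bdp} M. Bertolini, H. Darmon, K. Prasanna, \emph{Chow--Heegner points on CM elliptic curves and values of $p$--adic $L$--functions}, IMRN (2014).

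\bibitem{bw} A. Borel, N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS (2000).

\bibitem{dm} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non--lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986); G. D. Mostow, \emph{Generalized Picard lattices arising from half--integral conditions}, ibid.

\bibitem{demu} C. Deninger, J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. reine angew. Math. 422 (1991).

\bibitem{es} J. Ellenberg, M. Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem{fr} E. Frenkel, \emph{Cohomology of the commutator subgroup of the braid group}, Funct. Anal. Appl. 22 (1988).

\bibitem{fk} P. Fuhrmann, P. Krishnaprasad, \emph{Towards a cell decomposition for rational functions}, IMA J. Math. Control Inform. 3 (1986).

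\bibitem{fm} W. Fulton, R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{gr} S. Gelbart, J. Rogawski, \emph{$L$--functions and Fourier--Jacobi coefficients for the unitary group $U(3)$}, Invent. Math. 105 (1991).

\bibitem{ghm} B. Gordon, M. Hanamura, J. Murre, \emph{Absolute Chow--K\"unneth projectors for modular varieties}, J. reine angew. Math. 580 (2005).

\bibitem{hl} G. Heckman, E. Looijenga, \emph{The moduli space of rational elliptic surfaces}, Adv. Stud. Pure Math. 36 (2002), arXiv:math/0010020.

\bibitem{ka} D. Kazhdan, \emph{Some applications of the Weil representation}, J. Analyse Math. 32 (1977).

\bibitem{kk} R. Keast, M. Kerr, \emph{Normal functions over locally symmetric varieties}, arXiv:1503.08355.

\bibitem{ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem{kl} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland (1968).

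\bibitem{ku} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993).

\bibitem{la} R. Laughlin, \emph{Anomalous quantum Hall effect: an incompressible quantum fluid with fractionally charged excitations}, Phys. Rev. Lett. 50 (1983).

\bibitem{li} J.-S. Li, \emph{Non--vanishing theorems for the cohomology of certain arithmetic quotients}, J. reine angew. Math. 428 (1992).

\bibitem{mmwyz} A. Miller, S. M\"uller-Stach, S. Wortmann, Y.-H. Yang, K. Zuo, \emph{Chow--K\"unneth decomposition for universal families over Picard modular surfaces}, arXiv:math/0505017.

\bibitem{myz} S. M\"uller-Stach, X. Ye, K. Zuo, \emph{Mixed Hodge complexes and $L^2$--cohomology for local systems on ball quotients}, arXiv preprint (2007).

\bibitem{ms} A. Murase, T. Sugano, \emph{Local theory of primitive theta functions}, Compositio Math. 123 (2000).

\bibitem{mu} J. Murre, \emph{On the motive of an algebraic surface}, J. reine angew. Math. 409 (1990); \emph{On a conjectural filtration on the Chow groups of an algebraic variety}, Indag. Math. 4 (1993).

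\bibitem{mr} V. K. Murty, D. Ramakrishnan, \emph{The Albanese of unitary Shimura varieties}, in: The zeta functions of Picard modular surfaces, CRM Montr\'eal (1992).

\bibitem{oa} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem{pa} S. J. Patterson, \emph{The Fourier coefficients of metaplectic theta series on $GL(2)$ over rational function fields}, arXiv:1411.7594.

\bibitem{pi} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209 (1990).

\bibitem{ro} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Studies 123 (1990).

\bibitem{sc} C. Schoen, \emph{Hodge classes on self--products of a variety with an automorphism}, Compositio Math. 65 (1988); Addendum, ibid. 114 (1998).

\bibitem{sk} T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979).

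\bibitem{th} W. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998).

\bibitem{wi} J. Wildeshaus, \emph{On the interior motive of certain Shimura varieties: the case of Picard surfaces}, arXiv:1411.5930.

\bibitem{zu} S. Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. 70 (1982).

\end{thebibliography}

\end{document}
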